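\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
\textbf{\Large Pathwise convergence rates and unbiased simulation\\[1mm] for the rough Heston model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the rough Heston model, the variance solves a stochastic Volterra equation with a singular kernel and a square root coefficient. Several approximations are known to converge in law, but no rate seems to be available for general path-dependent payoffs. We couple the model and its approximations through the Brownian motion which is run at the speed of the variance. The integrated variance then solves a monotone fractional differential equation. For every Hurst index $H\in(0,\frac12)$, and without any Feller-type condition, we obtain
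\begin{itemize}
\item[-] pathwise uniqueness for this equation, and an error bound on path space for the multifactor approximations of the model,
\item[-] a scheme which converges in the Wasserstein distance associated with the supremum norm, with order $\frac34-\frac H2$ for the integrated variance and $\frac38-\frac H4$ for the log-price, up to a logarithmic factor.
\end{itemize}
The coupling between the schemes with $N$ and $2N$ steps can be simulated exactly. For arithmetic Asian options and options on realized variance, it yields unbiased estimators with finite variance and finite expected cost, hence a root-mean-square error $\epsilon$ at cost $O(\epsilon^{-2})$.
\end{abstract}

\section*{Introduction}

The error of a discretization scheme can be measured in several ways. The strong error compares the scheme with the solution driven by the same Brownian motion. The weak error compares their laws at a given date. To price path-dependent options, it is enough to find some coupling under which the two trajectories are close in the supremum norm. This is the point of view of Cruzeiro \textit{et al.} \cite{CMT}, of Jourdain and Sbai \cite{JS}, who call it weak trajectorial convergence, and of Alfonsi \textit{et al.} \cite{AJK}, who express it with the Wasserstein distance. For rough volatility, weak rates have been obtained in models where the volatility is a function of a Gaussian process (see Gassiat \cite{Gassiat}, Bonesini \textit{et al.} \cite{BJP}, Alfonsi and Kebaier \cite{AK}).

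The rough Heston model of El Euch and Rosenbaum \cite{ER} is not of this type. With zero interest rate, it reads
\begin{equation}\label{model}
\left\{\begin{array}{rcl}
dS_t&=&S_t\sqrt{V_t}\,\big(\rho\,dW_t+\sqrt{1-\rho^2}\,dB_t\big),\quad S_0=s_0>0,\\[2mm]
V_t&=&\displaystyle v_0+\int_0^tK(t-s)\Big(\kappa(\theta-V_s)\,ds+\nu\sqrt{V_s}\,dW_s\Big),
\end{array}\right.
\end{equation}
where $W$ and $B$ are independent Brownian motions, $K(t)=t^{\alpha-1}/\Gamma(\alpha)$ and $\alpha=H+\frac12$. Our only assumption is

\medskip\noindent
$(\mathcal A)\qquad H\in(0,\frac12),\quad v_0>0,\quad \nu>0,\quad \kappa\ge0,\quad\theta\ge0,\quad \rho\in[-1,1].$

\medskip\noindent
By Abi Jaber \textit{et al.} \cite[Theorem 7.1, Lemmas 2.4 and 3.1]{ALP}, \eqref{model} has a weak solution with $V$ continuous and nonnegative. It is unique in law, $S$ is a martingale, and the supremum of $V$ over a bounded interval has moments of all orders. The same holds if $K$ is replaced by a finite sum of decaying exponentials with positive weights.

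Little can be expected from the strong error in this model. Already for $H=\frac12$, the strong order can be arbitrarily small (Hefter and Jentzen \cite{HJ}). In the rough case, a recent preprint of Huber \cite{Huber} asserts that pathwise uniqueness fails. Richard \textit{et al.} \cite{RTY} for Euler schemes, and Abi Jaber and Attal \cite{AA} for an inverse Gaussian scheme, prove convergence in law without a rate. The orders reported by Gatheral \cite{Gatheral} and by Bayer and Breneis \cite{BB3} for their schemes are numerical observations. For the multifactor approximations of Abi Jaber and El Euch \cite{AE}, the error bounds of \cite{AE,BB2} rest on the Riccati equation and concern European options. Strong convergence of these approximations has been obtained for Lipschitz coefficients \cite{BB1} or for regular kernels \cite{CKF}. To our knowledge, no convergence rate on path space is known for either kind of approximation of \eqref{model}, and no complexity bound for the multilevel Monte Carlo method. This paper provides both.

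We start from the idea of Jourdain and Sbai \cite{JS}, who treat Markovian models with smooth coefficients. They use the equation of the volatility to eliminate the integral with respect to $W$ from the log-price. The remaining integral is conditionally Gaussian and its law depends only on the integrated variance. They are therefore free to change the Brownian motion $B$ when comparing the model with a scheme, or two schemes with each other. We apply this freedom to $W$ as well. Let $U_t=\int_0^tV_sds$. Then
\[
\int_0^t\sqrt{V_s}\,dW_s=\beta(U_t),\qquad \int_0^t\sqrt{V_s}\,dB_s=\gamma(U_t)
\]
for a planar Brownian motion $(\beta,\gamma)$, and it is $(\beta,\gamma)$ that the model and its approximations will share. The variance equation expresses $\beta(U_t)$ through a fractional derivative of $U$. Read the other way, it is a differential equation for $U$ which contains neither a square root nor a stochastic integral, and which obeys a comparison principle.

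Several other ingredients are borrowed. For $H=\frac12$, the pathwise study of this differential equation is due to McCrickerd \cite{McC}. Sampling the increments of $U$ as passage times across a line is the idea of Abi Jaber \cite{AJ} and of \cite{AA}. Our scheme differs from theirs by the quadrature of the memory term, for which we use the L1 formula (see \cite{LinXu}). First contact arguments are classical for fractional derivatives (see \cite{Luchko}). Our main estimate adapts the doubling of variables of Kruzhkov \cite{Kruzhkov} and Kuznetsov \cite{Kuznetsov}, which Cifani and Jakobsen \cite{CJ} used for nonlocal conservation laws. Finally, Anderson and Higham \cite{AH} used time change representations to couple the levels of a multilevel estimator for Markov chains.

In the first section, we prove that $U$ is a function of $\beta$ and is stable under perturbations. We deduce a bound on path space for multifactor approximations. The second section introduces the scheme and contains our main result, Theorem \ref{main}. The third section shows how to simulate the schemes with $N$ and $2N$ steps jointly, and gives the complexity of the resulting estimators.

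\subsubsection*{Notations}
The maturity $T>0$ is fixed, and $X=\log S$. For $N\ge1$, we set $h=T/N$ and $t_n=nh$. We write $\|\cdot\|_p$ for the norm of $L^p(\pp)$, and
\[
r=1-\frac\alpha2=\frac34-\frac H2\in\Big(\frac12,\frac34\Big),\qquad V^*=\sup_{t\le2T}V_t,\qquad \omega(y)=\sqrt{y\log(2+1/y)}.
\]
The letter $C$ denotes a constant which may depend on $T$, on the parameters of the model and of the payoff, and on the exponents in the statement at hand, but never on $N$.

\section{A pathwise formulation of the model}

\subsection{The clock equation}

We call \emph{clock} a continuous nondecreasing function $A:\rr\to[0,\infty)$ which vanishes on $(-\infty,0]$. For $t,z>0$, let
\[
L(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad \Pi(dz)=-L'(z)\,dz,\qquad f(t)=v_0\int_0^tL(s)\,ds+\kappa\theta t,
\]
and set $f=0$ on $(-\infty,0]$. The function $f$ is increasing and concave on $[0,\infty)$. For a clock $A$, define
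\[
\cD A(t)=\int_0^\infty(A_t-A_{t-z})\,\Pi(dz)\in[0,\infty].
\]
If $A$ is locally Lipschitz, Fubini's theorem gives $\cD A(t)=\int_0^tL(t-s)A'_s\,ds$ for $t\ge0$. Thus $\cD$ is the Caputo derivative of order $\alpha$. We extend $U$ by $0$ to negative times, which makes it a clock.

\begin{lemma}\label{timechange}
On an extension of the probability space, there are a filtration $(\cG_u)_{u\ge0}$ and a planar $\cG$-Brownian motion $(\beta,\gamma)$ such that every $U_t$ is a $\cG$-stopping time and, almost surely,
\begin{equation}\label{clock}
\forall t\in\rr,\qquad \cD U(t)=f(t)-\kappa U_t+\nu\beta(U_t).
\end{equation}
Moreover $X_t=\cX(U_t)$ for $t\ge0$, where
\[
\cX(u)=\log s_0-\frac u2+\rho\beta(u)+\sqrt{1-\rho^2}\,\gamma(u).
\]
\end{lemma}

\begin{proof}
The martingales $\int_0^\cdot\sqrt{V}dW$ and $\int_0^\cdot\sqrt VdB$ are orthogonal and have the same bracket $U$. By the Dambis--Dubins--Schwarz theorem for isotropic martingales \cite[Theorem 18.4]{Kallenberg}, they equal $\beta(U)$ and $\gamma(U)$, with $\cG$ an extension of the time-changed filtration. The $U_t$ are stopping times of this filtration, and the formula for $X$ follows from It\^o's formula.

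Let $Y_t=\kappa\theta t-\kappa U_t+\nu\beta(U_t)$, so that $V_t=v_0+\int_0^tK(t-s)\,dY_s$. Since $L*K=1$, the stochastic Fubini theorem gives $(L*V)(t)=v_0\int_0^tL(s)ds+Y_t$. Both sides are continuous in $t$, which proves \eqref{clock} for $t\ge0$. For $t<0$, all its terms vanish.
\end{proof}

The function $\beta$ is far from Lipschitz. The next result shows that this does not matter, provided that errors are measured by a shift of time.

\begin{theorem}\label{comparison}
Let $F:[0,\infty)\to\rr$ be any function. Let $A^1$ and $A^2$ be two clocks such that
\[
\forall t\in[0,2T],\qquad |\cD A^i(t)-f(t)-F(A^i_t)|\le\epsilon_i,\qquad i=1,2,
\]
and let $c=(\epsilon_1+\epsilon_2)/f'(2T)$. Then $A^1_t\le A^2_{t+c}$ for all $t\le2T-c$.
\end{theorem}

\begin{proof}
Let $c'>c$, and suppose that $A^1_t>A^2_{t+c'}$ for some $t\le2T-c'$. Let $t_*$ be the infimum of such times. It is nonnegative since $A^1$ vanishes on $(-\infty,0]$. By continuity, $A^1_{t_*}=A^2_{t_*+c'}$, and $A^1_t\le A^2_{t+c'}$ for $t\le t_*$. Hence $\cD A^1(t_*)\ge\cD A^2(t_*+c')$. The function $F$ is evaluated at the same point in the two equations, so that
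\[
f(t_*)+\epsilon_1\ge f(t_*+c')-\epsilon_2.
\]
But the concavity of $f$ gives $f(t_*+c')-f(t_*)\ge c'f'(2T)>\epsilon_1+\epsilon_2$, a contradiction. It remains to let $c'$ decrease to $c$ and to use the continuity of the clocks.
\end{proof}

\begin{corollary}\label{unique}
For every path $\beta$, equation \eqref{clock} has at most one solution among clocks. There is a measurable map $\mathbf U$ such that $U=\mathbf U(\beta)$ almost surely.
\end{corollary}

\begin{proof}
Apply Theorem \ref{comparison} with $F(u)=\nu\beta(u)-\kappa u$, $\epsilon_1=\epsilon_2=0$ and $T$ arbitrary. Two copies of $U$ which are conditionally independent given $\beta$ then coincide. The conditional law of $U$ given $\beta$ is therefore a Dirac mass.
\end{proof}

In particular, $\gamma$ is independent of $(\beta,U)$, and $X$ is a Gaussian process conditionally on $\beta$. This is the structure exploited in \cite{JS}, with $\beta$ in the role of $W$. There is no conflict with \cite{Huber}: two solutions driven by the same $W$ need not have the same $\beta$.

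\subsection{Special case of multifactor approximations}

The following lemma converts an error on the clock into an error on the log-price. Its proof is given in the appendix.

\begin{lemma}\label{modulus}
Let $\delta\in(0,1]$. Let $\Lambda$ and $\Delta$ be nonnegative random variables, which may depend on $(\beta,\gamma)$, such that $\|\Lambda\|_q\le C_q$ and $\|\Delta\|_q\le C_q\delta$ for all $q\ge1$. Then, for all $p\ge1$,
\[
\Big\|\sup\big\{|\cX(u)-\cX(v)|:\ 0\le u,v\le\Lambda,\ |u-v|\le\Delta\big\}\Big\|_p\le C\,\omega(\delta),
\]
where $C$ depends only on $p$ and on the constants $C_q$.
\end{lemma}

\begin{theorem}\label{multifactor}
Let $(\widetilde S,\widetilde V)$ solve \eqref{model} with $K$ replaced by a kernel $\widetilde K$ such that

\smallskip\noindent
$(\mathcal H1)\quad \widetilde K(t)=\sum_{i=1}^nw_ie^{-x_it}$ with $w_i>0$ and $x_i\ge0$,

\smallskip\noindent
$(\mathcal H2)\quad \delta:=\|K-\widetilde K\|_{L^2(0,2T)}\le1$.

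\smallskip\noindent
Let $\widetilde U=\int_0^\cdot\widetilde V_sds$ and $\widetilde X=\log\widetilde S$. There is a coupling of $(U,X)$ and $(\widetilde U,\widetilde X)$ such that, for all $p\ge1$,
\[
\Big\|\sup_{t\le T}|U_t-\widetilde U_t|\Big\|_p\le C\delta,\qquad \Big\|\sup_{t\le T}|X_t-\widetilde X_t|\Big\|_p\le C\,\omega(\delta),
\]
with $C$ independent of $\widetilde K$.
\end{theorem}

\begin{proof}
The time change in Lemma \ref{timechange} does not involve the kernel. We apply it to $(\widetilde S,\widetilde V)$ and obtain $(\beta,\gamma)$ with $\widetilde X=\cX(\widetilde U)$. Then we set $U=\mathbf U(\beta)$ and $X=\cX(U)$. By Corollary \ref{unique}, this pair has the right law and satisfies \eqref{clock}.

Let $q>1/(1-\alpha)$, so that $q>2$, and let $M_q=\sup_{t\le2T}\|\widetilde V_t\|_q<\infty$. Since $\widetilde K$ and $\widetilde V$ are nonnegative, the term $-\kappa\widetilde K*\widetilde V$ can be dropped when bounding $\widetilde V$ from above. The Burkholder--Davis--Gundy and Minkowski inequalities, together with $(\mathcal H2)$, give $M_q\le C(1+\sqrt{M_q})$. Hence $M_q\le C$.

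Let $\widetilde Y_t=\kappa\theta t-\kappa\widetilde U_t+\nu\beta(\widetilde U_t)$ and $R_t=\int_0^t(\widetilde K-K)(t-s)\,d\widetilde Y_s$. The same inequalities give $\|R_t\|_q\le C\delta$ for $t\le2T$. We convolve the identity $\widetilde V_t=v_0+\int_0^tK(t-s)\,d\widetilde Y_s+R_t$ with $L$ and get
\[
\cD\widetilde U(t)=f(t)-\kappa\widetilde U_t+\nu\beta(\widetilde U_t)+(L*R)(t).
\]
By the choice of $q$, $L$ belongs to $L^{q/(q-1)}(0,2T)$. By H\"older's inequality, the random variable $c=\sup_{t\le2T}|(L*R)(t)|/f'(2T)$ satisfies $\|c\|_q\le C\delta$. If $c\le T$, Theorem \ref{comparison} applied in both directions gives $U_{t-c}\le\widetilde U_t\le U_{t+c}$ on $[0,T]$. In all cases,
\[
\sup_{t\le T}|U_t-\widetilde U_t|\le c\,\big(V^*+(U_T+\widetilde U_T)/T\big).
\]
As $q$ is arbitrarily large, the first bound follows from the Cauchy--Schwarz inequality. The second one follows from Lemma \ref{modulus} with $\Lambda=U_T+\widetilde U_T$.
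\end{proof}

\begin{remark}
Bayer and Breneis \cite{BB1} construct kernels with $n$ factors for which $\delta\le Ce^{-a\sqrt n}$ with $a>0$. For these kernels, the error on any payoff which is Lipschitz in the path of $(U,X)$ thus decays exponentially in $\sqrt n$.
\end{remark}

\section{A scheme for path-dependent options}

\subsection{General case}

We look for a piecewise linear clock which satisfies \eqref{clock} at the grid points. Let $\xi_n$ be its increment on $[t_{n-1},t_n]$. Its Caputo derivative at $t_n$ equals $\sum_{j=0}^{n-1}\ell_j\xi_{n-j}$, where
\[
\ell_j=\frac1h\int_{t_j}^{t_{j+1}}L(z)\,dz=\frac{h^{-\alpha}}{\Gamma(2-\alpha)}\big((j+1)^{1-\alpha}-j^{1-\alpha}\big).
\]
Denote by $U^N_{t_n}=\xi_1+\dots+\xi_n$ its values on the grid. The difference between the equations at $t_{n+1}$ and $t_n$ reads
\begin{equation}\label{step}
(\ell_0+\kappa)\,\xi_{n+1}-\nu\big(\beta(U^N_{t_n}+\xi_{n+1})-\beta(U^N_{t_n})\big)=a_n,
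\end{equation}
where
\begin{equation}\label{an}
a_n=f(t_{n+1})-f(t_n)+\sum_{j=1}^n(\ell_{j-1}-\ell_j)\,\xi_{n+1-j}.
\end{equation}
The sequence $(\ell_j)$ is decreasing, so $a_n>0$ as soon as the previous increments are nonnegative. We define $\xi_{n+1}$ as the smallest positive solution of \eqref{step}. It is the passage time at level $a_n$ of a Brownian motion with positive drift, and it is finite. We do this for all $n\ge0$ and set $X^N_{t_n}=\cX(U^N_{t_n})$.

By induction, the $U^N_{t_n}$ are $\cG$-stopping times which depend only on $\beta$. By the strong Markov property and the independence of $\gamma$, the sequence $(U^N_{t_n},X^N_{t_n})_n$ is simulated as follows.

\medskip
\noindent\framebox{\textbf{Clock\_IG scheme}}

\smallskip\noindent
Start from $U^N_0=0$ and $X^N_0=\log s_0$. At step $n$, compute $a_n$ by \eqref{an}. Draw $\xi_{n+1}$ from the inverse Gaussian law with mean $a_n/(\ell_0+\kappa)$ and shape parameter $a_n^2/\nu^2$, draw an independent standard normal variable $G_{n+1}$, and set
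\begin{equation}\label{scheme}
\begin{array}{rcl}
U^N_{t_{n+1}}&=&U^N_{t_n}+\xi_{n+1},\\[2mm]
X^N_{t_{n+1}}&=&\displaystyle X^N_{t_n}-\frac{\xi_{n+1}}2+\frac\rho\nu\big((\ell_0+\kappa)\xi_{n+1}-a_n\big)+\sqrt{1-\rho^2}\,\sqrt{\xi_{n+1}}\,G_{n+1}.
\end{array}
\end{equation}

The last two terms are the counterparts of those in the scheme of \cite{JS}. The first one replaces the integral with respect to $W$ by means of the variance equation, and the second one is the conditionally Gaussian integral with respect to $B$.

From now on, $U^N$ and $X^N$ are extended as constants on each interval $[t_n,t_{n+1})$, and $U^N=0$ on $(-\infty,0]$. They are built from the Brownian motion $(\beta,\gamma)$ of Lemma \ref{timechange}. We can now state the main result.

\begin{theorem}\label{main}
Under assumption $(\mathcal A)$, for each $p\ge1$, there is a constant $C$ such that for all $N\ge2$,
\[
\Big\|\sup_{t\le T}|U_t-U^N_t|\Big\|_p\le\frac{C\log N}{N^{\frac34-\frac H2}},\qquad
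\Big\|\sup_{t\le T}|X_t-X^N_t|\Big\|_p\le\frac{C\log N}{N^{\frac38-\frac H4}}.
\]
\end{theorem}

The same bounds therefore hold for the $p$-Wasserstein distances between the laws of the paths. The second one also bounds the bias for every payoff which is Lipschitz in $(U,X)$ for the supremum norm.

The proof relies on two results. The first one is an a priori bound, proved in the appendix.

\begin{lemma}\label{apriori}
There is a random variable $\Lambda$, which does not depend on $N$ and has moments of all orders, such that $U_{2T}\le\Lambda$ and $U^N_{2T}\le\Lambda$ for all $N$.
\end{lemma}

The second one says that the scheme is very unlikely to run ahead of the model, or behind it, by much more than $h^r$.

\begin{proposition}\label{key}
Suppose that $h^r\le\frac14$. For all $c\in[0,T]$ and $s\in\{t_0,\dots,t_N\}$,
\[
\ee\big[(U_{s-c}-U^N_s)^+\big]+\ee\big[(U^N_s-U_{s+c})^+\big]\le\frac C{h^2}\exp\Big(-\frac c{2h^r}\Big),
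\]
where $C$ does not depend on $c$, $s$ or $N$.
\end{proposition}

\begin{proof}
\emph{Step 1: an inequality with two time variables.} For $z>0$, let $Q_z$ be the probability measure with mean $z$ carried by the two points $h\lfloor z/h\rfloor$ and $h\lfloor z/h\rfloor+h$. Let $\pi(dz,dz')=\Pi(dz)\,Q_z(dz')$. For $s\in h\zz$, the value at $s-z$ of the linear interpolation of the scheme is $\int U^N_{s-z'}\,Q_z(dz')$. The equations of the model and of the scheme can thus be written with the same measure: for $t\in\rr$ and $s\in h\zz$,
\begin{equation}\label{two}
\begin{array}{rcl}
\displaystyle\int(U_t-U_{t-z})\,d\pi&=&f(t)-\kappa U_t+\nu\beta(U_t),\\[3mm]
\displaystyle\int(U^N_s-U^N_{s-z'})\,d\pi&=&f(s)-\kappa U^N_s+\nu\beta(U^N_s).
\end{array}
\end{equation}
Fix a sign $\sigma\in\{-1,1\}$. On $\cO=\{(t,s)\in\rr\times h\zz:\ t\le2T,\ s\le2T\}$, define
\[
D(t,s)=\sigma(U_t-U^N_s),\qquad \phi(t,s)=\ee[D(t,s)^+]\le\ee[\Lambda].
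\]
By Lemma \ref{apriori}, $U_t$, $U^N_s$ and $U_t\vee U^N_s$ are integrable $\cG$-stopping times. Hence $\beta$ has mean zero at each of them. The integrands in \eqref{two} are nonnegative, so taking expectations gives
\begin{equation}\label{fubini}
\ee\int|D(t,s)-D(t-z,s-z')|\,d\pi\le2f(2T).
\end{equation}
We now subtract the two equations in \eqref{two} and multiply by $\sigma\ind_{\{D(t,s)>0\}}$. The noise term becomes $\nu$ times
\[
\beta(U_t\vee U^N_s)-\beta(U^N_s)\quad\text{if }\sigma=1,\qquad \beta(U_t\vee U^N_s)-\beta(U_t)\quad\text{if }\sigma=-1.
\]
In both cases it is centered. The mean reversion term becomes $-\kappa D(t,s)^+\le0$. On the left-hand side, we use $\ind_{\{x>0\}}(x-y)\ge x^+-y^+$. Taking expectations, which \eqref{fubini} allows, we obtain
\begin{equation}\label{kato}
\forall(t,s)\in\cO,\qquad \int\big(\phi(t,s)-\phi(t-z,s-z')\big)\,d\pi\le\big(\sigma(f(t)-f(s))\big)^+.
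\end{equation}

\emph{Step 2: integration against an exponential weight.} Let $m$ be the restriction to $\cO$ of the product of the Lebesgue measure in $t$ and $h$ times the counting measure in $s$. Let
\[
\mu=\frac1{2h^r},\qquad w(t,s)=e^{-t-\sigma\mu(t-s)},\qquad I=\int w\,\phi\,dm.
\]
By assumption, $h<1$, $\mu\ge2$ and $\mu h\le1$. Let $\cO_\sigma$ be the part of $\cO$ where $t>0$ if $\sigma=1$, and where $s>0$ if $\sigma=-1$. Outside $\cO_\sigma$, the quantities $\phi(t,s)$ and $\phi(t-z,s-z')$ vanish, and so does the right-hand side of \eqref{kato}. On $\cO_\sigma$, the weight $w$ is $m$-integrable. Hence $I<\infty$ and, by \eqref{fubini}, Fubini's theorem applies when we integrate \eqref{kato} against $w\,dm$.

The translation by $(-z,-z')$ maps $\cO$ into itself, and $\phi\ge0$. Therefore
\[
\int w(t,s)\,\phi(t-z,s-z')\,dm\le e^{-z+\sigma\mu(z'-z)}\,I.
\]
It follows that $\Psi I\le J$, where
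\[
\Psi=\int\big(1-e^{-z+\sigma\mu(z'-z)}\big)\,d\pi,\qquad J=\int w(t,s)\big(\sigma(f(t)-f(s))\big)^+dm.
\]
The integral $\Psi$ converges absolutely, since its integrand is bounded and is $O(z+z')$ for $z\le h$.

Under $Q_z$, the variable $z'-z$ is centered, bounded by $h$, and has variance at most $h\,(z\wedge h)$. As $e^x\le1+x+x^2$ for $|x|\le1$, we get
\[
\int e^{\sigma\mu(z'-z)}\,Q_z(dz')\le1+\mu^2h\,(z\wedge h).
\]
Moreover $\int(1-e^{-z})\,\Pi(dz)=1$ and $\int(z\wedge h)\,\Pi(dz)=h^{1-\alpha}/\Gamma(2-\alpha)$. Since $2r=2-\alpha$ and $\Gamma(2-\alpha)\ge\frac12$,
\[
\Psi\ge1-\frac{\mu^2h^{2-\alpha}}{\Gamma(2-\alpha)}=1-\frac1{4\,\Gamma(2-\alpha)}\ge\frac12.
\]

The integrand of $J$ vanishes unless $(t,s)\in\cO_\sigma$ and $\sigma(t-s)>0$. On this set, $w(t,s)\le e^{-|t-s|}$ because $\mu\ge2$. Hence $J\le2T(1+h)f(2T)$, and we conclude that $I\le8Tf(2T)$.

\emph{Step 3: conclusion.} Let $c$ and $s$ be as in the statement. For $\sigma=1$ and $t\in[s-c,s-c+h]$, the monotonicity of $U$ gives $\phi(t,s)\ge\ee[(U_{s-c}-U^N_s)^+]$. For $\sigma=-1$ and $t\in[s+c-h,s+c]$, it gives $\phi(t,s)\ge\ee[(U^N_s-U_{s+c})^+]$. In both cases, the points $(t,s)$ under consideration form a subset of $\cO$ of $m$-measure $h^2$, on which $w\ge e^{-2T-1}e^{\mu c}$. The bound on $I$ yields the result.
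\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c=2(3+4p)\,h^r\log N$. By Lemma \ref{apriori}, we may assume that $N$ is large enough for $h^r\le\frac14$ and $c\le T$ to hold. Define
\[
\Xi=\max_{0\le n\le N}\Big((U_{t_n-c}-U^N_{t_n})^+\vee(U^N_{t_n}-U_{t_n+c})^+\Big).
\]
Bounding the maximum by the sum and using Proposition \ref{key}, we get $\ee[\Xi]\le CN^3N^{-3-4p}=CN^{-4p}$. Since $\Xi\le\Lambda$, the Cauchy--Schwarz inequality gives
\[
\ee[\Xi^p]\le\ee[\Xi]^{1/2}\,\ee[\Lambda^{2p-1}]^{1/2}\le CN^{-2p}.
\]
By the monotonicity of $U$,
\begin{equation}\label{sandwich}
\forall t\in[0,T],\qquad U_{t-c-h}-\Xi\le U^N_t\le U_{t+c}+\Xi,\qquad\text{with }\|\Xi\|_p\le CN^{-2}.
\end{equation}
Hence $\Delta:=\sup_{t\le T}|U_t-U^N_t|\le(c+h)V^*+\Xi$, which proves the first bound for every $p$. Since $X=\cX(U)$ and $X^N=\cX(U^N)$, the second bound follows from Lemma \ref{modulus} with $\delta=N^{-r}\log N$.
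\end{proof}

\begin{remark}
\begin{itemize}
\item The exponent $r$ has a simple meaning. The measure $\Pi$ is the L\'evy measure of an $\alpha$-stable subordinator, and $Q_z$ rounds each of its jumps to the grid without bias. The accumulated rounding error has a variance of order $h^{2-\alpha}=h^{2r}$. This picture is related to the description of the model by superprocesses (see \v Zitkovi\'c \cite{Zitkovic}), which the proof does not use.
\item For a function $\varphi$ of class $\mathcal C^2$, bounded together with its derivatives, Dynkin's formula for $\cX$ gives
\[
|\ee[\varphi(X_T)]-\ee[\varphi(X^N_T)]|\le\tfrac12\|\varphi''-\varphi'\|_\infty\,\ee|U_T-U^N_T|\le CN^{-r}\log N.
\]
\end{itemize}
\end{remark}

\subsection{Special case of Asian options}

In Theorem \ref{main}, the log-price converges at half the order of the clock. This loss disappears after integration in time, because the errors at distant dates are almost uncorrelated. Since the higher moments of $S$ may be infinite, we work with the put. The price of the call follows by parity, as $S$ is a martingale. For a strike $k>0$, let
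\[
P=\Big(k-\frac1T\int_0^TS_t\,dt\Big)^+,\qquad P^N=\Big(k-\frac1N\sum_{n=0}^{N-1}e^{X^N_{t_n}}\Big)^+.
\]

\begin{proposition}\label{asian}
For every $\varepsilon>0$, there is a constant $C$ such that $\|P-P^N\|_2\le CN^{-r+\varepsilon}$ for all $N$.
\end{proposition}

\begin{proof}
Since both payoffs are bounded, we may assume that $N$ is large. We take $\varepsilon<\frac12$, and we keep the notations $c$, $\Xi$ and $\Delta$ of the previous proof, with $p=1$. The process $\mathcal E=e^{\cX}$ is a $\cG$-local martingale with $d\langle\mathcal E\rangle_u=\mathcal E(u)^2du$. Let
\[
R=e^2(k+s_0)N^\varepsilon,\qquad\tau=\inf\{u:\mathcal E(u)\ge R\},\qquad M_t=\mathcal E(U_t\wedge\tau)-\mathcal E(U^N_t\wedge\tau).
\]
Let $I_t$ be the interval with endpoints $U_t$ and $U^N_t$. These are stopping times, so It\^o's isometry gives
\[
|\ee[M_tM_{t'}]|\le R^2\,\ee\big[\,|I_t\cap I_{t'}|\,\big].
\]
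The length $|I_t\cap I_{t'}|$ is always at most $\Delta$. By \eqref{sandwich}, $I_t\subset[U_{t-c-h}-\Xi,\,U_{t+c+h}+\Xi]$, so this length is at most $2\Xi$ when $|t-t'|\ge2(c+h)$. Therefore
\begin{equation}\label{average}
\ee\Big[\Big(\int_0^TM_t\,dt\Big)^2\Big]\le R^2\big(4T(c+h)\,\ee[\Delta]+2T^2\,\ee[\Xi]\big)\le CN^{2\varepsilon-2r}\log^2N.
\end{equation}
On the event $\{\tau>U_T\vee U^N_T\}$, we have $|P-P^N|\le\frac1T|\int_0^TM_t\,dt|$.

To treat the complementary event, let
\[
\Theta=\sup\big\{|\cX(u)-\cX(v)|:\ 0\le u,v\le\Lambda,\ |u-v|\le\Delta+TN^{-\varepsilon}V^*\big\}.
\]
Lemma \ref{modulus} with $\delta=N^{-\varepsilon}$, and Markov's inequality with a large exponent, give $\pp(\Theta>1)\le CN^{-2}$.

Suppose that $\Theta\le1$ and $\tau\le U_T\vee U^N_T$. Choose $t_*\in[0,T]$ such that $U_{t_*}=\tau\wedge U_T$. Then $|\tau-U_{t_*}|\le\Delta$, so $X_{t_*}\ge\log R-1$. On a subinterval of $[0,T]$ of length $TN^{-\varepsilon}$ which contains $t_*$, both $X$ and $X^N$ are then at least $\log R-2$. Both averages are at least $N^{-\varepsilon}Re^{-2}\ge k$, and $P=P^N=0$.

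Together with \eqref{average}, this gives $\|P-P^N\|_2^2\le CN^{2\varepsilon-2r}\log^2N+Ck^2N^{-2}$. The result follows since $\varepsilon$ is arbitrary.
\end{proof}

\section{Multilevel Monte Carlo and unbiased estimators}

\subsection{Computational cost of the coupling}

We assign a unit cost to arithmetic operations, elementary functions, and draws of uniform or normal variables. An inverse Gaussian variable then has bounded cost \cite{MSH}. The sums \eqref{an} form a convolution whose inputs are revealed one at a time. The algorithm of Hairer \textit{et al.} \cite{HLS} computes the first $N$ of them in $O(N\log^2N)$ operations.

As in \cite[Remark 5]{JS}, the multilevel method requires that the coupling used in the proof can actually be simulated. This is the case here, although the two schemes evaluate $\beta$ at different random times.

\begin{lemma}\label{joint}
The schemes with $N$ and $2N$ steps, driven by the same $(\beta,\gamma)$, can be sampled jointly and exactly on $[0,T]$ at cost $O(N\log^2(2N))$.
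\end{lemma}

\begin{proof}
We explore $\beta$ from left to right. Suppose that we have reached a stopping time $u$, that $\beta(u)$ is known, and that all the values of the two clocks which do not exceed $u$ have been computed. By \eqref{step}, each unfinished scheme is waiting for $\beta$ to hit a known line with positive slope, which lies below $\beta$ at time $u$. Let $g$ be the line which is the higher one just after $u$. Let $u_*\in(u,\infty]$ be the time at which the other line overtakes it, with $u_*=\infty$ if this never happens or if only one scheme remains.

Draw the first time $\tau>u$ at which $\beta$ meets $g$. The variable $\tau-u$ is inverse Gaussian. If $\tau\le u_*$, then $\tau$ is the next value of the corresponding clock and $\beta(\tau)=g(\tau)$. We update this scheme and continue from $\tau$.

If $\tau>u_*$, no line is hit before $u_*$. Conditionally on $\tau$, the process $\beta-g$ on $[u,\tau]$ is a first passage bridge. Its law does not depend on the drift, by Girsanov's theorem, and it is that of a three-dimensional Bessel bridge from $\beta(u)-g(u)$ to $0$ (see \cite{BCP}). This is the norm of a three-dimensional Brownian bridge, so $\beta(u_*)$ is sampled with three normal variables. We then discard $\tau$ and continue from $u_*$.

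In both cases, we have sampled $(\tau\wedge u_*,\beta(\tau\wedge u_*))$ exactly, and the strong Markov property allows us to iterate. Two distinct lines cross at most once, so each of the $3N$ clock values requires at most two such draws. Finally, $\gamma$ is sampled at these $3N$ times, which are produced in increasing order.
\end{proof}

\subsection{Complexity of option pricing}

Let $\Phi$ be a functional of the path of $(U,X)$ on $[0,T]$. We assume that it can be evaluated at cost $O(N)$ on the scheme with $N$ steps.

\begin{theorem}\label{complexity}
Suppose that $(\mathcal A)$ holds.
\begin{enumerate}
\item If $\Phi$ is Lipschitz for the supremum norm then, for every $\varepsilon>0$, the multilevel Monte Carlo method computes $\ee[\Phi(U,X)]$ with root-mean-square error $\epsilon$ at cost $O\big(\epsilon^{-\frac8{3-2H}-\varepsilon}\big)$.
\item If $\Phi$ is the arithmetic Asian put, or a Lipschitz functional of $U$ alone, there is an unbiased estimator of $\ee[\Phi(U,X)]$ with finite variance and finite expected cost. A root-mean-square error $\epsilon$ is thus achieved at expected cost $O(\epsilon^{-2})$.
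\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi_l$ be the payoff of the scheme with $2^l$ steps, and let $\Phi_{-1}=0$. By Lemma \ref{joint}, $\Phi_l-\Phi_{l-1}$ is sampled at cost $O(2^l(l+1)^2)$.

In the first case, Theorem \ref{main} gives $\|\Phi_l-\Phi(U,X)\|_2\le C2^{-al}$ for every $a<r/2$. The bias is then $O(2^{-al})$, the variance at level $l$ is $O(2^{-2al})$, and the cost at level $l$ is $O(2^{bl})$ for every $b>1$. Since $b>2a$, the theorem of Giles \cite[Theorem 1]{Giles} gives the total cost $O(\epsilon^{-2-(b-2a)/a})=O(\epsilon^{-b/a})$. The exponent $b/a$ is arbitrarily close to $2/r=8/(3-2H)$.

In the second case, Theorem \ref{main} and Proposition \ref{asian} give $\|\Phi_l-\Phi(U,X)\|^2_2\le C2^{-al}$ for every $a<2r$. Since $2r=\frac32-H>1$, we may choose $1<b<a<2r$. Following Rhee and Glynn \cite{RG}, draw an independent level $\mathcal L\ge0$ with $\pp(\mathcal L=l)=p_l:=(1-2^{-b})2^{-bl}$, and set
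\[
Z=\frac{\Phi_{\mathcal L}-\Phi_{\mathcal L-1}}{p_{\mathcal L}}.
\]
Then $\ee[Z^2]\le C\sum_l2^{(b-a)l}<\infty$ and $\ee[Z]=\sum_l\ee[\Phi_l-\Phi_{l-1}]=\ee[\Phi(U,X)]$. The expected cost is at most $C\sum_l2^{(1-b)l}(l+1)^2<\infty$. It remains to average $O(\epsilon^{-2})$ independent copies of $Z$.
\end{proof}

The first statement covers, for instance, lookback puts $(k-\min_{t\le T}S_t)^+$. The second one covers calls and puts on the realized variance $U_T/T$.

\section{Conclusion}

When its noise is indexed by the integrated variance, the rough Heston model becomes a monotone equation with a unique and stable solution. This gives convergence rates on path space for multifactor approximations and for an inverse Gaussian scheme, for all parameters allowed by $(\mathcal A)$. The order of the scheme does not deteriorate when $H$ tends to $0$. For Asian options and options on realized variance, the cost has the same order as if the model could be simulated exactly.

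Some questions remain. We do not claim that the exponent $\frac34-\frac H2$ is optimal. Order one for the clock would bring the cost in the first part of Theorem \ref{complexity} down to $\epsilon^{-2-\varepsilon}$. Our proof uses the L1 weights, and does not cover the weights of \cite{AA} as it stands. Finally, the results are theoretical, and we have not measured the constants numerically.

\section{Appendix}

\subsection{Proof of Lemma \ref{modulus}}

The function $\omega$ is nondecreasing and $\omega(y)^2/y$ is nonincreasing. Hence $\omega(y)\le\omega(\delta)(1+y/\delta)^{1/2}$ for all $y>0$. Let $b=\rho\beta+\sqrt{1-\rho^2}\,\gamma$, which is a Brownian motion. For each integer $j\ge0$, let
\[
M_j=\sup_{j\le u<v\le j+1}\frac{|b(v)-b(u)|}{\omega(v-u)}.
\]
These variables have the same law. They have moments of all orders, by the classical estimate of the Brownian modulus of continuity which follows from the Garsia--Rodemich--Rumsey lemma \cite{GRR}. Let $M=\sum_{j\ge0}M_j\ind_{\{j\le\Lambda\}}$. By the Minkowski and Cauchy--Schwarz inequalities, and since $\pp(\Lambda\ge j)\le Cj^{-8p}$ for $j\ge1$,
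\[
\|M\|_{2p}\le\|M_0\|_{4p}\sum_{j\ge0}\pp(\Lambda\ge j)^{\frac1{4p}}\le C.
\]
For $0\le u<v\le\Lambda$, cutting $[u,v]$ at the integers gives $|b(v)-b(u)|\le M\omega(v-u)$. The supremum in the statement is therefore at most
\[
M\,\omega(\delta)\,(1+\Delta/\delta)^{1/2}+\Delta/2.
\]
We conclude by the Cauchy--Schwarz inequality and the bound $\delta\le\omega(\delta)$. \hfill$\Box$

\subsection{Proof of Lemma \ref{apriori}}

For any clock $A$, keeping only the values $z>2T$ in the definition of $\cD$ gives $\cD A(2T)\ge L(2T)A_{2T}$. Both $U$ and the linear interpolation of the scheme satisfy the equation in \eqref{clock} at the grid point $2T$. Hence, for $y=U_{2T}$ and for $y=U^N_{2T}$,
\[
L(2T)\,y\le f(2T)+\nu\beta(y)\le f(2T)+\zeta+\tfrac12L(2T)\,y,\qquad\text{where }\zeta=\sup_{u\ge0}\big(\nu\beta(u)-\tfrac12L(2T)\,u\big).
\]
The variable $\zeta$ is the maximum of a Brownian motion with negative drift, so it is exponentially distributed. We may take $\Lambda=2(f(2T)+\zeta)/L(2T)$. \hfill$\Box$

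\end{document}
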